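\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{The Ax--Katz theorem for fixed points of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\kb}{\overline{k}}
\newcommand{\Spec}{\mathrm{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$ and $G$ any finite
$p$-group. We extend the Ax--Katz theorem, with a sharp exponent, to the
$G$-fixed solutions of a $G$-equivariant system of polynomial equations
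over $k$. We also prove that a $p$-group of projective automorphisms of a
Fano complete intersection, however singular, fixes $1 \bmod |k|$
rational points. The latter congruence fails for smooth projective
unirational varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $k$ is a finite field of characteristic $p$ with $q$
elements and $G$ is a finite $p$-group. Our principal theorem is:

\begin{thm}\label{thm:AK}
Let $V, W_1,\dots,W_s$ be finite dimensional representations of $G$ over
$k$ and let $f_\nu:V\to W_\nu$ be $G$-equivariant morphisms, given by
polynomials of degree at most $d_\nu$, where $1\le d_\nu\le d$. Assume
that
\[
\delta:=\dim V-\sum_\nu d_\nu\dim W_\nu>0 .
\]
Then the number of common zeros of the $f_\nu$ in $V^G$ is divisible by
$q^{\mu}$, where
\[
\mu=\left\lceil \frac{\delta}{d\,|G|}\right\rceil .
\]
\end{thm}

For trivial $G$ this is the theorem of Ax \cite{ax} and Katz
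\cite{katz}. The exponent is sharp for every $G$ (Remark
\ref{rem:sharp}). The space $V^G$ can be much smaller than $V$, so the
restricted equations need not satisfy the hypothesis of the Ax--Katz
theorem. Applying that theorem on $V$ and counting orbits gives
divisibility by $p$ only, however large $q$ and $\delta$ may be.

We deduce an equivariant form of Warning's lower bound \cite{warning}:

\begin{cor}\label{cor:warning}
In the situation of Theorem \ref{thm:AK}, if the $f_\nu$ have a common
zero in $V^G$ then they have at least $q^{\lceil\delta/|G|\rceil}$ of
them.
\end{cor}

Representations of $G$ over $k$ are not semisimple in general, so the
minimal generators of a $G$-stable ideal cannot always be arranged into
equivariant maps. Our second theorem covers such ideals. It also allows
weights and non-linear actions, and it applies to each cohomology group
separately.

\begin{thm}\label{thm:coh}
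Let $R=k[x_1,\dots,x_n]$ be graded by $\deg x_j=w_j\ge 1$ and let $G$ act
on $R$ by graded $k$-algebra automorphisms. Let $I$ be a $G$-stable ideal
generated by homogeneous elements of positive degrees $d_1,\dots,d_s$,
with $\sum d_\nu<\sum w_j$. Let $Z$ be the fixed locus of $G$ in
$\Spec(R/I)$. Then for all $i$ and all primes $l\ne p$, the eigenvalues
of the geometric Frobenius on $H^i_c(Z_{\kb},\Q_l)$ are divisible by $q$
as algebraic integers. In particular $q$ divides $|Z(k)|$.
\end{thm}

For trivial $G$ and all $w_j=1$, the statement on eigenvalues is
contained in the work of Esnault and Katz \cite{esnault-katz}. Passing
from cones to projective schemes gives:

\begin{cor}\label{cor:proj}
Let $X\subset\P^n_k$ be defined by an ideal $I$ generated by forms of
positive degrees $d_1,\dots,d_s$ with $\sum d_\nu\le n$. If
$G\subset PGL_{n+1}(k)$ preserves $I$, then
\[
|X(k)^G|\equiv 1 \mod q .
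\]
If moreover $X$ is a complete intersection of these forms and
$\dim X\ge3$, the congruence holds for every finite $p$-subgroup $G$ of
$\mathrm{Aut}_k(X)$.
\end{cor}

Smith theory transfers information modulo $p$ from a variety to the
fixed locus of a $p$-group; see Serre \cite[\S7]{serre}, and
\cite{esnault-nicaise} for rational fixed points of groups of order prime
to the characteristic. The problem addressed here is whether congruences
modulo $q$, and modulo its powers, are transferred as well. We have not
seen it posed in print. The results above solve it in the
Chevalley--Warning range. Esnault \cite{esnault} proved that
$|X(k)|\equiv1 \bmod q$ for all smooth projective $X$ with geometrically
trivial Chow group of zero cycles, but in that generality the congruence
does not pass to fixed loci (Example \ref{ex:unirat}). We do not settle
the intermediate cases of arbitrary Fano or separably rationally connected
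varieties.

\bigskip

Both theorems are proved by studying equivariant maps from a curve on
which $G$ acts with a fixed point. The leading term of such a map at the
fixed point takes values in the fixed locus. For Theorem \ref{thm:AK} we
count leading terms. This shows that the restricted equations become a
weighted system of low degree after a purely inseparable change of
variables. For Theorem \ref{thm:coh} we degenerate the maps to their
leading terms, and combine Tsen's count of constants \cite{lang} with
Artin's vanishing theorem and Deligne's integrality theorem. Twisting by
a $G$-curve in order to find fixed points is a device of Koll\'ar (see
\cite{debarre}). Obtaining congruences from Tate twists follows
\cite{esnault}, and gains in the Ax--Katz exponent from $p$-th powers go
back to Moreno and Moreno \cite{moreno}.

\section{Leading Terms}

\subsection{}
We first fix the curve. Covers of this kind are well known
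\cite{harbater, katz-local}; we recall the construction because we need
one which is defined over $\F_p$.

\begin{lem}\label{lem:curve}
There is a $G$-Galois cover $C\to\P^1$ of smooth projective geometrically
connected curves over $\F_p$ which is \'etale over $\A^1$ and totally
ramified over $\infty$.
\end{lem}

\begin{proof}
Let $t$ be the coordinate on $\A^1$, let $\Pi=\pi_1(\A^1_{\F_p})$ and let
$(\Z/p)^h$ be the Frattini quotient of $G$. The equations
$y_i^p-y_i=t^{1+ip}$, $1\le i\le h$, define a homomorphism
$\Pi\to(\Z/p)^h$. It is surjective on the inertia group at $\infty$,
because every non-zero $\F_p$-linear combination of the $t^{1+ip}$ has
degree prime to $p$. The group $H^2(\Pi,\Z/p)$ injects into
$H^2_{et}(\A^1_{\F_p},\Z/p)$, which vanishes by the Artin--Schreier
sequence. Since $G$ is obtained from $(\Z/p)^h$ by successive central
extensions by $\Z/p$, the homomorphism lifts to $G$. The image of the
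inertia group under the lift surjects onto the Frattini quotient, so it
is all of $G$.
\end{proof}

Let $c\in C(\F_p)$ be the point over $\infty$ and $\pi$ a uniformiser at
$c$ defined over $\F_p$. Put
\[
A=\Gamma(C_k-\{c\},\mc{O}),\qquad L=k((\pi)),\qquad K=L^G=k((1/t)).
\]
Thus $A\subset L$, the ring $A$ is an \'etale $G$-Galois extension of
$k[t]$, and $1/t$ has order $|G|$ in $\pi$. The only character of a
$p$-group in characteristic $p$ is the trivial one, so $G$ acts trivially
on $\pi^jk[[\pi]]/\pi^{j+1}k[[\pi]]$ for every $j$.

\subsection{}
Let $V$ be a finite dimensional representation of $G$ over $k$. We let
$G$ act diagonally on $V\otimes_kL=V((\pi))$.

\begin{defn}
For $j\in\Z$, let $U_j(V)$ be the subspace of those $u\in V$ for which
$V((\pi))$ has a $G$-invariant element congruent to $u\pi^j$ modulo
$\pi^{j+1}V[[\pi]]$.
\end{defn}

\begin{lem}\label{lem:U}
The spaces $U_j(V)$ have the following properties.
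\begin{enumerate}
\item $U_j(V)\subset V^G$, with equality for $j=0$, and $U_j(V)$ depends
only on $j$ modulo $|G|$.
\item $\sum_{j=0}^{|G|-1}\dim U_j(V)=\dim V$.
\item $U_j(V)\subset U_{pj}(V)$.
\item Let $f:V\to W$ be an equivariant morphism and write
$f(v+\lambda u)=\sum_i f^{[i]}(v,u)\lambda^i$. If $v\in V^G\otimes\kb$
and $u\in U_j(V)$, then $f^{[i]}(v,u)\in U_{ij}(W)\otimes\kb$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inclusion holds because $G$ acts trivially on the graded pieces
of $L$. Constant series give equality for $j=0$, and multiplication by
$t$ gives the periodicity.

(2) By Galois descent $V((\pi))^G$ has dimension $\dim V$ over $K$, and
$\Lambda=V[[\pi]]^G$ is a $k[[1/t]]$-lattice in it. So
$\Lambda/t^{-1}\Lambda$ has dimension $\dim V$ over $k$. Its filtration
by the order in $\pi$ has graded pieces $U_0(V),\dots,U_{|G|-1}(V)$.

(3) We have $V((\pi))=V\otimes_{\F_p}\F_p((\pi))$. The $p$-th power map
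on the second factor commutes with $G$ and sends $\sum v_i\pi^i$ to
$\sum v_i\pi^{pi}$.

(4) Choose an invariant series $\sigma=u\pi^j+\cdots$. The polynomial map
$f^{[i]}$ is equivariant and is homogeneous of degree $i$ in its second
argument. Hence $f^{[i]}(v,\sigma)$ lies in $W((\pi))^G\otimes_k\kb$ and
is congruent to $f^{[i]}(v,u)\pi^{ij}$ modulo terms of higher order.
Expanding it in a basis of $\kb$ over $k$ gives the claim.
\end{proof}

\subsection{}
The next proposition is the main step towards Theorem \ref{thm:AK}.

\begin{prop}\label{prop:weights}
In the situation of Theorem \ref{thm:AK} there exist linear coordinates
$y_1,\dots,y_N$ on $V^G$, linear coordinates $z_{\nu,m}$ on each
$W_\nu^G$, and powers $a_i$, $b_{\nu,m}$ of $p$ dividing $|G|$, such that
\begin{enumerate}
\item $\sum_i a_i-\sum_{\nu,m}d_\nu b_{\nu,m}\ge\delta$;
\item $(z_{\nu,m}\circ f_\nu|_{V^G})^{b_{\nu,m}}\in
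k[y_1^{a_1},\dots,y_N^{a_N}]$ for all $\nu,m$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $|G|=p^r$; we may assume that $r\ge1$. For $j\in\Z/p^r$ put
\[
\Delta(j)=\dim U_j(V)-\sum_\nu d_\nu\dim U_j(W_\nu) .
\]
Then $\sum_j\Delta(j)=\delta$ by Lemma \ref{lem:U}(2). For $0\le e\le r$,
let $c_e$ be the size of the orbit of $p^e\in\Z/p^r$ under
$(\Z/p^r)^\times$, so that $c_e+\dots+c_r=p^{r-e}$. The average of
$\sum_ec_e\Delta(p^ej)$ over $j\in(\Z/p^r)^\times$ equals $\delta$. We
may therefore fix a unit $j$ with
\begin{equation}\label{eq:average}
\sum_{e=0}^rc_e\Delta(p^ej)\ge\delta .
\end{equation}

By Lemma \ref{lem:U}(1) and (3) we have a flag
\[
U_j(V)\subset U_{pj}(V)\subset\dots\subset U_{p^rj}(V)=V^G .
\]
Choose a basis $u_1,\dots,u_N$ adapted to it and let $y_1,\dots,y_N$ be
the dual basis. Let $e_i\ge0$ be minimal with $u_i\in U_{p^{e_i}j}(V)$
and put $a_i=p^{r-e_i}$. Then
\[
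\sum_ia_i=\sum_i\sum_{e\ge e_i}c_e=\sum_ec_e\dim U_{p^ej}(V).
\]
Define $z_{\nu,m}$ and $b_{\nu,m}$ in the same way from the flag
$U_{p^ej}(W_\nu)$. Assertion (1) is then the inequality
\eqref{eq:average}.

Now fix $\nu$ and $m$. Write $h=z_{\nu,m}\circ f_\nu|_{V^G}$ and
$b=b_{\nu,m}=p^{r-e'}$. The coordinate $z_{\nu,m}$ vanishes on
$U_{p^ej}(W_\nu)$ for $e<e'$. By Lemma \ref{lem:U}(4), the coefficient of
$\lambda^{p^e}$ in $h(v+\lambda u_i)$ vanishes identically in $v$
whenever $e_i+e<e'$. Since $\binom{a}{p^e}$ is prime to $p$ when $p^e$
exactly divides $a$, it follows that for $e_i<e'$ every exponent of $y_i$
occurring in $h$ is divisible by $p^{e'-e_i}=a_i/b$. For $e_i\ge e'$, the
number $b$ is itself divisible by $a_i$. In both cases every exponent of
$y_i$ in $h^b$ is divisible by $a_i$, which is (2).
\end{proof}

\subsection{}
We turn to cohomology. A variety will mean a separated reduced scheme of
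finite type over $k$, and we write $H^i_c(Y)=H^i_c(Y_{\kb},\Q_l)$. Call a
finite dimensional $\Q_l$-vector space with an action of Frobenius
\emph{$q$-divisible} if each eigenvalue is $q$ times an algebraic
integer. This property passes to subquotients and extensions. Besides
base change, Poincar\'e duality and the exact sequence of a closed
subvariety, we use the following facts.
\begin{enumerate}
\item (Deligne) The eigenvalues of Frobenius on $H^i_c(Y)$ are algebraic
integers for every variety $Y$ \cite[XXI, 5.5.3]{sga7}. Hence
$H^i_c(\A^1\times Y)=H^{i-2}_c(Y)(-1)$ is $q$-divisible.
\item (Artin) If $Y$ is affine, then $H^i(Y_{\kb},\Q_l)=0$ for
$i>\dim Y$ \cite[XIV, 3.2]{sga4}.
\item Pullback on $H^i_c$ along a finite locally free morphism of
constant positive rank is injective, because of the trace map
\cite[XVII, 6.2.3]{sga4}.
\end{enumerate}

The following form of the Lefschetz theorem is standard.

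\begin{lem}\label{lem:lefschetz}
If $T\subset\A^N$ is the zero set of $e$ polynomials, then $H^i_c(T)=0$
for $i<N-e$.
\end{lem}

\begin{proof}
The complement $U$ of $T$ is a union of $e$ affine open sets. By Artin's
theorem and the Mayer--Vietoris spectral sequence,
$H^j(U_{\kb},\Q_l)=0$ for $j\ge N+e$. By duality $H^j_c(U)=0$ for
$j\le N-e$. Now use the exact sequence
$H^i_c(\A^N)\to H^i_c(T)\to H^{i+1}_c(U)$.
\end{proof}

For a closed subvariety $Z\subset\A^N$, let $P_m(Z)$ be the variety of
$N$-tuples $u=(u_1(x),\dots,u_N(x))$ of polynomials of degree at most $m$
which map $\A^1$ into $Z$. The constant maps form a closed copy of $Z$.
This is the fixed locus of the action of $\mathbb{G}_a$ by translation of
$x$, and the next lemma is in the spirit of \cite{horrocks}.

\begin{lem}\label{lem:translate}
The cokernel of $H^i_c(P_m(Z))\to H^i_c(Z)$ is $q$-divisible.
\end{lem}

\begin{proof}
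The cokernel embeds in $H^{i+1}_c(P_m(Z)-Z)$. The variety $P_m(Z)-Z$ is
stratified by the sets $Y_{e,j}$, $e\ge1$, on which $u$ has degree $e$
and $u_j$ is its first component of that degree. So it is enough to show
that $H^*_c(Y_{e,j})$ is $q$-divisible. The scheme
\[
Y'=\{(u,a)\in Y_{e,j}\times\A^1 \mid u_j(a)=0\}
\]
is finite locally free of rank $e$ over $Y_{e,j}$. Translation preserves
$Y_{e,j}$, so $(u,a)\mapsto(a,u(x+a))$ identifies $Y'$ with
$\A^1\times\{u\in Y_{e,j}\mid u_j(0)=0\}$. The lemma follows from facts
(1) and (3).
\end{proof}

\subsection{}
Let $Y$ be a $G$-stable closed subvariety of a representation $V$, and
let $Z=Y\cap V^G$. The space $M=(V\otimes_kA)^G$ consists of the
equivariant maps $C_k-\{c\}\to V$. For a finite dimensional subspace $E$
with $V^G\subset E\subset M$, let $S_E\subset E$ be the closed subvariety
of maps with image in $Y$. The constant maps again form a closed copy of
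$Z$.

\begin{prop}\label{prop:degenerate}
The cokernel of $H^i_c(S_E)\to H^i_c(Z)$ is $q$-divisible.
\end{prop}

\begin{proof}
Filter $E$ by the order of the pole at $c$; the elements with no pole are
the constants $V^G$. Choose a basis $\sigma_1,\dots,\sigma_N$ adapted to
this filtration and write
\[
\sigma_j(\pi)=u_j\pi^{-m_j}+(\text{terms of higher order}),\qquad
m_j\ge0 .
\]
The leading terms $u_j\pi^{-m_j}$ are linearly independent, and
$u_j\in V^G$ by Lemma \ref{lem:U}(1). The series
\[
\sigma(a,\varepsilon)=\sum_ja_j\,\varepsilon^{m_j}\sigma_j(\varepsilon\pi)
\]
has coefficients which are polynomials in $a=(a_1,\dots,a_N)$ and
$\varepsilon$. Let $\mc{S}\subset\A^N\times\A^1$ be the common zero set
of the coefficients of the series $f(\sigma(a,\varepsilon))$, where $f$
runs over the ideal of $Y$. Let $h:\mc{S}\to\A^1$ be the projection. This
family has three properties.

First, the substitution $\pi\mapsto\varepsilon\pi$ is invertible for
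$\varepsilon\ne0$. So
$(a,\varepsilon)\mapsto(\sum a_j\varepsilon^{m_j}\sigma_j,\varepsilon)$
identifies $h^{-1}(\Gm)$ with $S_E\times\Gm$, and $\mc{S}_1$ with $S_E$.
Second, $\sigma(a,0)=\sum a_ju_jx^{m_j}$ with $x=\pi^{-1}$. For
$a\in\mc{S}_0$ this polynomial maps $\A^1$ into $Y\cap V^G=Z$. We thus
get a closed embedding $\mc{S}_0\subset P_m(Z)$ for $m$ at least as large
as all the $m_j$. Third, the constant maps give a closed embedding
$Z\times\A^1\subset\mc{S}$ over $\A^1$, compatible with the embeddings of
$Z$ in $S_E$ and in $P_m(Z)$.

Let $\mc{K}$ be a bounded constructible complex on $\A^1_{\kb}$ whose
cohomology sheaves are constant on $\Gm$. If $\iota:\Gm\to\A^1$ is the
inclusion, then $H^*(\A^1_{\kb},\iota_!\Q_l)=0$. So restriction to the
stalk at $0$ is an isomorphism, and we obtain a map
\[
H^i(\mc{K}_0)\xleftarrow{\ \sim\ }H^i(\A^1_{\kb},\mc{K})\longrightarrow
H^i(\mc{K}_1)
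\]
which is functorial in $\mc{K}$. By the first property this applies to
$Rh_!\Q_l$. It also applies to the corresponding complex for the constant
family $Z\times\A^1$, where it gives the identity of $H^i_c(Z)$. By the
third property we get a map $H^i_c(\mc{S}_0)\to H^i_c(S_E)$ commuting
with restriction to $Z$. By the second, the restriction from $P_m(Z)$ to
$Z$ then factors as
\[
H^i_c(P_m(Z))\to H^i_c(\mc{S}_0)\to H^i_c(S_E)\to H^i_c(Z) .
\]
Lemma \ref{lem:translate} completes the proof.
\end{proof}

\section{Proofs of the congruences}

\subsection{}
The Ax--Katz theorem \cite{katz} states that the number of common zeros
in $k^n$ of polynomials of degrees at most $D_1,\dots,D_s$, where
$1\le D_\nu\le D$ and $\sum D_\nu<n$, is divisible by
$q^{\lceil(n-\sum D_\nu)/D\rceil}$. We need a weighted version. Far more
general estimates are due to Adolphson and Sperber \cite{AS}, but this
one is quickly deduced using norm forms.

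\begin{lem}\label{lem:weighted}
Give the variables $Y_1,\dots,Y_N$ integer weights $a_i$, and let
$H_1,\dots,H_s\in k[Y_1,\dots,Y_N]$ have weighted degrees at most
$D_1,\dots,D_s$. Assume that all the $a_i$ and $D_\nu$ lie between $1$
and $D$, and put $\mu=\lceil(\sum a_i-\sum D_\nu)/D\rceil$. Then the
number of common zeros of the $H_\nu$ in $k^N$ lies in $q^\mu\Z$.
\end{lem}

\begin{proof}
We use induction on $N$, and may assume that $\mu>0$. For
$J\subset\{1,\dots,N\}$ let $n_J$ be the number of common zeros with
$Y_i=0$ for all $i\in J$. Since $a_i\le D$, induction gives
$n_J\in q^{\mu-|J|}\Z$ for $J\ne\emptyset$.

Substitute for each $Y_i$ the norm form of the extension of $k$ of degree
$a_i$, in $a_i$ new variables. This gives polynomials of degrees at most
$D_\nu$ in $\sum a_i$ variables, so their number $n'$ of common zeros is
divisible by $q^\mu$. The $i$-th norm form takes the value $0$ once and
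each other value $\theta_i=(q^{a_i}-1)/(q-1)$ times. Hence
\[
n'=\sum_J n_J\prod_{i\in J}(1-\theta_i)\prod_{i\notin J}\theta_i .
\]
As $\theta_i\equiv1\bmod q$, the terms with $J\ne\emptyset$ are divisible
by $q^\mu$ and the coefficient of $n_\emptyset$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AK}]
Choose coordinates as in Proposition \ref{prop:weights} and write
\[
(z_{\nu,m}\circ f_\nu|_{V^G})^{b_{\nu,m}}
=H_{\nu,m}(y_1^{a_1},\dots,y_N^{a_N}).
\]
Each $f_\nu$ maps $V^G$ into $W_\nu^G$, and $(y_i)\mapsto(y_i^{a_i})$ is
a bijection of $k^N$. So the common zeros of the $f_\nu$ in $V^G$ are in
bijection with the common zeros of the $H_{\nu,m}$ in $k^N$. If the
$i$-th variable is given weight $a_i$, then $H_{\nu,m}$ has weighted
degree at most $d_\nu b_{\nu,m}$. The theorem now follows from
Proposition \ref{prop:weights}(1) and Lemma \ref{lem:weighted} with
$D=d\,|G|$.
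\end{proof}

\begin{rem}\label{rem:sharp}
Given any system of equations, take one copy of it, in its own set of
variables, for each element of $G$, and let $G$ permute the copies. This
multiplies $\delta$ by $|G|$, and the fixed solutions of the new system
are the solutions of the old one. The Ax--Katz exponent is best possible
\cite{katz}, so the same is true of $\mu$ for representations of this
form.

If $G$ acts trivially on all the $W_\nu$, then $U_j(W_\nu)=0$ unless
$|G|$ divides $j$, so all the $b_{\nu,m}$ equal $1$. In that case the
proof allows one to replace $d\,|G|$ by $\max(d,|G|)$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:warning}]
Let $\Sigma\subset V^G$ be the set of common zeros and let
$e=\lceil\delta/|G|\rceil$. Extend a given affine linear function on
$V^G$ to such a function $\lambda$ on $V$. Then
$v\mapsto\sum_g\lambda(g^{-1}v)\,g$ is an equivariant map $V\to k[G]$ of
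degree at most $1$, with the same zeros in $V^G$ as $\lambda$. Adjoining
it to the system lowers $\delta$ by $|G|$. By Theorem \ref{thm:AK}, every
affine subspace of $V^G$ of codimension less than $e$ therefore meets
$\Sigma$ in a multiple of $q$ points.

We conclude by a standard count (compare \cite{heath-brown}). Let $B$ be
a maximal affine subspace of $V^G$ meeting $\Sigma$ in exactly one point.
Its codimension $e'$ is at least $e$. The affine subspaces containing $B$
as a hyperplane are $(q^{e'}-1)/(q-1)$ in number, they are disjoint
outside $B$, and each contains a further point of $\Sigma$. If $e'>e$
this already gives $|\Sigma|>q^e$. If $e'=e$, each of them contains at
least $q-1$ further points, so $|\Sigma|\ge q^e$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:coh}]
Embed $\Spec(R)$ equivariantly in the representation $V$ dual to
$R_1\oplus\dots\oplus R_w$, where $w=\max w_j$, and let $Y\subset V$ be
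the zero set of $I$. Fix $i$. We shall find a subspace $E$ and closed
subvarieties $Z\subset T\subset S_E$ with $H^i_c(T)=0$. The map in
Proposition \ref{prop:degenerate} is then zero, so $H^i_c(Z)$ is
$q$-divisible. The statement on $|Z(k)|$ follows from the
Grothendieck--Lefschetz trace formula.

Put $R'=(R\otimes_kA)^G$ and $I'=(I\otimes_kA)^G$. By Galois descent,
$R'\otimes_{k[t]}A=R\otimes_kA$ and $I'\otimes_{k[t]}A=I\otimes_kA$. The
graded pieces of $R'_+/(R'_+)^2$ are thus finitely generated projective,
hence free, $k[t]$-modules. Lifting bases gives a surjection
\[
k[t][y_1,\dots,y_n]\to R',\qquad \deg y_j=w_j .
\]
It is an isomorphism, since in each degree both sides are projective
modules of the same rank. The degrees of the minimal generators of a
homogeneous ideal do not change under field extension. Comparing over the
function field of $C_k$, we see that $I'\otimes_{k[t]}k(t)$ is generated
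by homogeneous elements $g_1,\dots,g_s\in I'$ of degrees $d_1,\dots,d_s$,
some of which may be zero. Let $b$ bound the degrees in $t$ of their
coefficients.

For any $k$-algebra $B$, descent identifies the equivariant $k$-algebra
homomorphisms $\varphi:R\to A\otimes_kB$ with the $k[t]$-algebra
homomorphisms $R'\to B[t]$, that is, with the tuples
$(\varphi(y_j))\in B[t]^n$. For $D\ge0$, those with
$\deg\varphi(y_j)\le w_jD$ for all $j$ are the $B$-points of an affine
space $\Phi_D$ of dimension
\[
N=\sum_j(w_jD+1) .
\]
Restricting the universal $\varphi$ to $V^*\subset R$ gives an element of
$M\otimes_k\mc{O}(\Phi_D)$. It defines a morphism $\Phi_D\to E$ for some
finite dimensional $E\subset M$, which we may take to contain $V^G$. Each
$y_j$ is a polynomial in elements of $V^*$ with coefficients in $A$. So
the coefficients of $\varphi(y_j)$ are pulled back from regular functions
on $E$, and $\Phi_D\to E$ is a closed embedding.

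Let $T=\Phi_D\cap S_E$. The homomorphism
$R\to\mc{O}(Z)\subset A\otimes_k\mc{O}(Z)$ is equivariant, so it is an
$\mc{O}(Z)$-point of $\Phi_D$ for all large $D$. For such $D$ we have
$Z\subset T$.

A point $\varphi\in\Phi_D(\kb)$ lies in $T$ if and only if it kills $I'$.
As $\kb[t]$ is torsion free over $k[t]$, this holds if and only if
$\varphi(g_\nu)=0$ for all $\nu$. Now $\varphi(g_\nu)$ is a polynomial in
$t$ of degree at most $d_\nu D+b$. Hence $T$ is the zero set in $\Phi_D$
of $e=\sum_\nu(d_\nu D+b+1)$ polynomials. Since $\sum d_\nu<\sum w_j$,
\[
N-e\ge D-s(b+1) .
\]
For large $D$ this exceeds $i$, and then $H^i_c(T)=0$ by Lemma
\ref{lem:lefschetz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
The order of $k^\times$ is prime to $p$, so a Sylow $p$-subgroup of the
inverse image of $G$ in $GL_{n+1}(k)$ maps isomorphically onto $G$. This
lift preserves $I$, and it fixes pointwise every line which it preserves.
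With $Z$ as in Theorem \ref{thm:coh} we therefore have
$|Z(k)|=1+(q-1)|X(k)^G|$, and the congruence follows.

For the last assertion we may eliminate the linear equations, which does
not affect the inequality $\sum d_\nu\le n$. Then $I$ is saturated and
$H^0(X,\mc{O}(1))$ is the space of linear forms on $\P^n$. The Picard
group of a complete intersection of dimension at least $3$ is generated
by $\mc{O}(1)$ \cite[XII, 3.7]{sga2}. So every automorphism of $X$ is
induced by a unique element of $PGL_{n+1}(k)$, and this element preserves
$I$.
\end{proof}

\begin{rem}
Applying Corollary \ref{cor:proj} to all subgroups of $G$ and using
descending induction, one finds that for every proper subgroup $H$ the
number of points of $X(k)$ with stabiliser exactly $H$ is divisible by
$q$.
\end{rem}

\section{Further questions}

The hypothesis on degrees in Corollary \ref{cor:proj} cannot be replaced
by the hypothesis on zero cycles used in \cite{esnault}, even for
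$G=\Z/p$.

\begin{ex}\label{ex:unirat}
Write $\langle\ ,\ \rangle$ for the standard bilinear form in three
variables, and $x^{(p)}$ for the vector of $p$-th powers of the
coordinates of $x$. Let
\[
X=\big\{(x_i)_{i\in\Z/p}\in(\P^2)^p \ \big|\
\langle x_i,x_{i+1}^{(p)}\rangle=0\text{ for all }i\big\} .
\]
The differential of the $i$-th equation is non-zero and involves only
$dx_i$, so $X$ is smooth. Forgetting $x_{p-1}$ maps $X$ onto the
subvariety $X'\subset(\P^2)^{p-1}$ defined by the equations with
$0\le i\le p-3$. This is an iterated $\P^1$-bundle over $\P^2$, and it is
rational. Each geometric fibre of $X\to X'$ is, as a set, the
intersection of two lines in $\P^2$, and these lines are distinct unless
$x_{p-2}=x_0^{(p^2)}$. So $X$ is geometrically connected and its function
field is purely inseparable over that of $X'$. In particular $X$ is
unirational.

The fixed locus of the cyclic shift is the Fermat curve of degree $p+1$.
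It has genus $p(p-1)/2$, and all its Frobenius eigenvalues over
$\F_{p^2}$ equal $-p$. For $q=p^4$ it therefore has $p^3+1$ rational
points, and $p^3+1\not\equiv1\bmod q$.
\end{ex}

Inseparability is essential to this example, which suggests the
following:

\begin{ques}
Let $G$ act on a smooth projective variety $X$ over $k$ which is Fano or
separably rationally connected. Is $|X(k)^G|\equiv1\bmod q$?
\end{ques}

Proposition \ref{prop:degenerate} applies to every affine $G$-variety. We
used the grading in Theorem \ref{thm:coh} only to construct $T$, and we
do not know how to do without it:

\begin{ques}
Let $G$ be an arbitrary finite $p$-group of polynomial automorphisms of
$\A^n_k$, $n\ge1$. Is the number of rational fixed points divisible by
$q$?
\end{ques}

Finally, one would like a common refinement of our two theorems:

\begin{ques}
In the situation of Theorem \ref{thm:AK}, let $Z$ be the variety of
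common zeros in $V^G$. Does $q^\mu$ divide every eigenvalue of Frobenius
on $H^*_c(Z)$?
\end{ques}

\end{document}
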